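\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\MO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \emph{#2}\par\smallskip}

\title[Gorenstein canonical Fano threefolds]
{Gorenstein canonical Fano threefolds in positive characteristic:
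the non-very-ample case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the Gorenstein canonical Fano threefolds whose anti-canonical
divisors are not very ample, in every positive characteristic and for every
Picard number. There are $65$ cases, each given by explicit equations, and all
of them occur in every characteristic. We also prove a vanishing theorem, a
generic elephant theorem, and the base point freeness of $|-2K_X|$ for
Gorenstein canonical weak Fano threefolds, with no restriction on the
characteristic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The first step in the classification of Fano threefolds is to find those for
which $|-K_X|$ is not very ample. For smooth complex threefolds this was done by
Iskovskih \cite{Isk77}. The natural singular setting for the problem is that of
Gorenstein canonical singularities, as these appear on the anti-canonical models
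of weak Fano threefolds. Over $\mathbb C$, this setting was treated by
Jahnke--Radloff \cite{JR06} and Przyjalkowski--Cheltsov--Shramov \cite{PCS05}.
Their arguments rest on Kawamata--Viehweg vanishing and on the general elephant
theorem of Shokurov and Reid \cite{Sho79}, \cite{Rei83}.

In positive characteristic, after work of Shepherd-Barron \cite{SB97} and Megyesi
\cite{Meg98}, Tanaka solved the problem for smooth threefolds of Picard number
one \cite[Theorem 1.1]{Tan23}: three cases occur. Smooth Fano threefolds of every
Picard number have since been classified in the sequels to that paper
(see \cite{Tan26}, \cite{KaT26} for recent developments). The purpose of this
article is to remove both the smoothness and the assumption on the Picard number
from Tanaka's theorem, for all $p$ including $2$ and $3$. Most of the threefolds
that appear have the following form.

\begin{dfn}\label{d-types}
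We consider integers $(w; d_1,d_2,d_3)$ of two kinds.
\begin{itemize}
\item Type $H(d_1,d_2,d_3)$: $w=1$, $d_1\ge d_2\ge d_3\ge 0$, and $d_1>0$.
\item Type $U(d_1,d_2)$: $w=2$, $d_1\ge d_2\ge 0$, and $d_3=2(d_1+d_2-2)\ge 0$.
\end{itemize}
Grade $P:=k[t_0,t_1,x_1,x_2,x_3]$ by $\Z M\oplus \Z F$, where
\[
\deg t_i=F,\quad \deg x_1=M-d_1F,\quad \deg x_2=M-d_2F,\quad \deg x_3=wM-d_3F.
\]
Set $e:=d_1+d_2+d_3-2$ and $\delta:=(w+1)M-eF$, and let $y$ be a variable of degree
$\delta$. An equation
\[
f=y^2+ay+b,\qquad a\in P_{\delta},\quad b\in P_{2\delta},
\]
defines a hypersurface $V$ in a $\P(1,1,w,w+1)$-bundle over $\P^1$. We call $f$
\emph{admissible} if $V$ is normal with canonical singularities and, when $w=2$,
the monomial $x_3^3$ appears in $b$. A Fano threefold $X$ is \emph{of the given
type} if, for some admissible $f$,
\[
R(X,-K_X)\simeq \bigoplus_{m\ge 0}\bigl(P[y]/(f)\bigr)_{mM}.
\]
Thus $X$ is the anti-canonical model of a del Pezzo fibration $V\to\P^1$ of
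degree $3-w$.
\end{dfn}

\begin{thm}\label{t-main}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be
a Gorenstein canonical Fano threefold over $k$ such that $|-K_X|$ is not very
ample. Set $g:=\frac12(-K_X)^3+1$ and let $W$ be the image of $\varphi_{|-K_X|}$.
Then exactly one of the following holds.
\begin{enumerate}
\item $g=2$, $W=\P^3$, and $X$ is a sextic in $\P(1,1,1,1,3)$.
\item $g=3$, $W=\{q=0\}$ is a quadric in $\P^4$, and $X$ is cut out in
$\P(1,1,1,1,1,2)$ by $q$ and a quartic.
\item $g=5$, $W$ is the cone over the Veronese surface, and $X$ is a sextic in
$\P(1,1,1,2,3)$.
\item $g\ge 4$, $W$ is the scroll $S(d_1,d_2,d_3)$, and $X$ is of type
$H(d_1,d_2,d_3)$, where $d_1+d_2+d_3=g-1$ and
\begin{equation}\label{e-H}
2d_2+d_3-4\le d_1\le d_2-2d_3+4.
\end{equation}
\item $g=2$, $W=\{q=0\}$ is a quadric in $\P^3$, and $X$ is cut out in
$\P(1,1,1,1,2,3)$ by $q$ and a sextic.
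\item $g\ge 3$, $W$ is the scroll $S(d_1,d_2)$, and $X$ is of type $U(d_1,d_2)$,
where $d_1+d_2=g$ and
\begin{equation}\label{e-U}
d_1+5d_2\le 12.
\end{equation}
\end{enumerate}
In {\rm (1)--(4)}, $|-K_X|$ is base point free and $X\to W$ is a double cover.
In {\rm (5)} and {\rm (6)}, $|-K_X|$ has base points.

There are $44$ triples in {\rm (4)} and $17$ pairs in {\rm (6)}, so there are $65$
cases in all. Each of them occurs over $k$. Moreover, every admissible equation
defines a Gorenstein canonical Fano threefold with $|-K_X|$ not very ample.
\end{thm}

In particular, Tanaka's three cases persist under a weaker hypothesis than
smoothness.

\begin{cor}\label{c-main}
In Theorem \ref{t-main}, assume that $X$ is $\Q$-factorial and terminal with
$\rho(X)=1$. Then $|-K_X|$ is base point free, and $X$ is as in {\rm (1)}, as in
{\rm (2)} with $W$ smooth, or as in {\rm (3)}.
\end{cor}

\begin{rem}\label{r-JR}
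The $47$ cases in (1)--(4) are the counterparts of the $47$ complex families in
\cite[Theorem 1.5]{PCS05}. On the other hand, the five types $U(d_1,1)$ with
$3\le d_1\le 7$ have no counterpart in \cite[Theorem 1.1]{JR06}, where a smooth
$W$ is always $\P^1\times\P^1$ or $\F_1$. This difference is not caused by the
characteristic. For these types $-K_V$ is already ample, and Proposition
\ref{p-exist} holds with the same proof over $\mathbb C$. An example is
$y^2=x_3^3+x_1^5x_2$ of type $U(7,1)$, which has degree $14$ and $W\simeq\F_6$.
Hence these five cases should be added to the complex list as well.
\end{rem}

The main work lies in replacing the vanishing and elephant theorems of
characteristic zero. We do so for weak Fano threefolds.

\begin{thm}\label{t-weak}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $X$ be
a Gorenstein canonical weak Fano threefold over $k$.
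\begin{enumerate}
\item $H^1(X,mK_X)=H^2(X,mK_X)=0$ for all $m\in\Z$. For $m\ge 0$,
\[
h^0(X,-mK_X)=\tfrac1{12}m(m+1)(2m+1)(-K_X)^3+2m+1.
\]
\item The generic member of $|-K_X|$ is a geometrically integral canonical
K3-like surface.
\item $|-mK_X|$ is base point free for all $m\ge2$. The variety
$\Proj R(X,-K_X)$ is a Gorenstein canonical Fano threefold, and the morphism to
it from $X$ is crepant.
\end{enumerate}
\end{thm}

For $p>5$ and $m>0$, the vanishing of $H^1(X,mK_X)$ is a special case of
\cite[Theorem A]{KwT26}, which is applied there to the cohomology of weak Fano
threefolds. For smooth Fano threefolds of Picard number one, (1) and (2) are
\cite[Theorem 4.4 and Corollary 4.5]{Tan23}. One cannot replace ``generic'' by
``general'' in (2): the theorem of Shokurov and Reid fails in characteristic two
(Example \ref{ex-two}).

\subsection{Overview of the proofs and contents}

\subsubsection{Vanishing}
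In Section \ref{s-van} we first prove that the Albanese variety is trivial, which
gives $\chi(\MO_X)\ge1$. If $H^1(X,mK_X)\neq0$ for some $m>0$, the construction of
Ekedahl and Koll\'ar yields an inseparable cover of $X$. Bend and break on this
cover gives no contradiction when $p$ is small. Our observation is that
Riemann--Roch on $X$ produces more sections on the cover than the $\Delta$-genus
inequality allows.

\subsubsection{Generic elephants}
In Section \ref{s-ele} we adapt the count of sections in \cite[Theorem 4.4]{Tan23},
which goes back to Shokurov, to singular threefolds. Since $\rho(X)$ is arbitrary,
we need a separate argument to show that $|-K_X|$ is not composed with a pencil.
It uses the sectional genus of a fixed component.

\subsubsection{Equations}
In characteristics $2$ and $3$ one cannot complete squares or cubes, double
covers may be inseparable, and genus one fibrations may be quasi-elliptic. In
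Sections \ref{s-double}--\ref{s-free} we treat all of these at once by passing to
Cox rings and using the direct summand theorem. The use of scrolls and of the
blowup of the base curve follows \cite{Isk77}, \cite{PCS05}, \cite{JR06}. In
Section \ref{s-exist} we realise every case by a trinomial equation, so no Bertini
theorem is needed for existence.

\section{Preliminaries}

\subsection{Notation}
\begin{enumerate}
\item The field $k$ is algebraically closed of characteristic $p>0$. Varieties are
integral, and are defined over $k$ unless another field is named. For
singularities of pairs we follow \cite{Kol13}. We use resolution of
singularities for threefolds \cite{CP} freely.
\item \emph{Gorenstein} means Cohen--Macaulay with invertible dualising sheaf. A
\emph{Gorenstein canonical Fano} (resp.\ \emph{weak Fano}) \emph{threefold} is a
normal projective Gorenstein threefold $X$ with canonical singularities such
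that $-K_X$ is ample (resp.\ nef and big).
\item For such $X$ we set $L:=-K_X$, $d:=L^3$, $g:=d/2+1$, and
$R:=R(X,L)=\bigoplus_{m\geq 0} H^0(X,mL)$. The closure of the image of $\varphi_{|L|}$ is
denoted by $W$. Pullbacks of $L$ are again denoted by $L$.
\item The \emph{generic member} of a linear system is the generic fibre of its
universal family. If a complete linear system on a smooth projective variety is
base point free and its image has dimension at least two, then its generic member
is regular and geometrically integral
\cite[Theorem 2.9 and Proposition 2.11]{Tan23}.
\item A \emph{K3-like surface} is a normal projective surface $S$ over a field with
$K_S\sim0$ and $H^1(S,\MO_S)=0$. Canonical surface singularities are rational, so
the minimal resolution of a canonical K3-like surface is K3-like.
\item The scroll $S(d_1,\dots,d_n)$ is the image of
$\P_{\P^1}(\bigoplus\MO(d_i))$ under the tautological linear system.
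\end{enumerate}

\subsection{Divisors on surfaces}

\begin{thm}[{\cite[Theorems 3.3, 3.4, and 3.16]{Tan23}}]\label{t-K3}
Let $T$ be a geometrically integral regular projective surface over a field of
characteristic $p$, and let $A$ be a nef and big Cartier divisor on $T$.
\begin{enumerate}
\item If $h^0(T,A)\ge2$, then $h^1(T,-A)\le h^1(T,\MO_T)$.
\item If $T$ is K3-like, then $H^1(T,A)=0$.
\item Assume that $T$ is K3-like and $|A|$ has base points. Set $n:=A^2/2+1$. Then
the base scheme $\Gamma$ is a smooth geometrically connected curve of genus zero,
$A\cdot\Gamma=n-2$, and the image of $\varphi_{|A|}$ is a curve of degree $n$. If
$n\ge3$, then $A\cdot C>0$ for every curve $C$ that meets $\Gamma$.
\end{enumerate}
\end{thm}

\begin{lem}\label{l-genus}
Let $A$ be a nef divisor on a smooth projective surface $T$. If $A\cdot G=1$ for
some divisor $G$, then $(K_T+A)\cdot A\ge-2$.
\end{lem}

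\begin{proof}
Contracting an $A$-trivial $(-1)$-curve changes neither the hypothesis nor the
conclusion, so assume there is none. We may also assume that $K_T+A$ is not nef.
By the cone theorem, either $T=\P^2$, or $T$ is a $\P^1$-bundle over a curve $C$
whose fibre $\ell$ satisfies $A\cdot \ell\le1$. The numerical class of $A$ is
primitive. Hence $A$ is a line, or $A\equiv \ell$, or $A\cdot \ell=1$. The value of
$(K_T+A)\cdot A$ is then $-2$, $-2$, or $2g(C)-2$, respectively.
\end{proof}

\subsection{Inseparable covers}

We need the following form of the $\Delta$-genus inequality.

\begin{lem}\label{l-delta}
If $A$ is a nef and big Cartier divisor on a projective threefold $Y$, then
$h^0(Y,A)\le A^3+3$.
\end{lem}

\begin{proof}
After passing to a resolution, the mobile part $M$ of $|A|$ is base point free. We
may assume that its image $Z$ has dimension $n\ge1$. Then
$h^0(A)\le\deg Z+n$ and $\deg Z\le M^n\cdot A^{3-n}\le A^3$.
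\end{proof}

\begin{thm}[Miyaoka--Mori, {\cite[Theorem II.5.8]{Kol96}}]\label{t-MM}
Let $Y$ be a normal projective variety, $N$ a nef $\R$-Cartier $\R$-divisor, and
$C$ a curve in the smooth locus with $K_Y\cdot C<0$. Then every point of $C$ lies
on a rational curve $C'$ with
$N\cdot C'\le 2\dim Y\cdot (N\cdot C)/(-K_Y\cdot C)$.
\end{thm}

\begin{cor}\label{c-MM}
Let $A$ be a nef and big Cartier divisor on a normal projective threefold $Y$. If
$-K_Y-rA$ is linearly equivalent to an effective divisor, then $r\le6$.
\end{cor}

\begin{proof}
We may assume $r>0$. Apply Theorem \ref{t-MM} to a general point of a general
complete intersection curve. As $A$ is big, we get $1\le A\cdot C'\le6/r$.
\end{proof}

\begin{prop}[Ekedahl, Koll\'ar {\cite[II.6.1]{Kol96}}]\label{p-cover}
Let $A$ be a Cartier divisor on a normal projective variety $Y$, and let
$\eta\in H^1(Y,-A)$ be a nonzero class killed by Frobenius. Then there is a finite
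flat morphism $\pi:Y'\to Y$ of degree $p$ from a variety $Y'$ with the following
properties.
\begin{enumerate}
\item $\pi_*\MO_{Y'}$ has a filtration with quotients $\MO_Y(jA)$ for $0\le j<p$.
\item On the normalisation $Y''$ of $Y'$, there is an effective divisor $D$ such
that $K_{Y''}+D$ is linearly equivalent to the pullback of $K_Y-(p-1)A$.
\end{enumerate}
\end{prop}

Here $Y'$ is the torsor defined by $\eta$ under the Frobenius kernel of the line
bundle $\MO_Y(-A)$. It is integral because $Y$ is normal and the torsor is
nontrivial.

\section{Cohomologies of weak Fano threefolds}\label{s-van}

In this section and the next, $X$ is a Gorenstein canonical weak Fano threefold.
By Serre duality, the polynomial $\chi(m):=\chi(X,mL)$ satisfies
$\chi(-1-m)=-\chi(m)$. Therefore
\begin{equation}\label{e-RR}
\chi(m)=(2m+1)\Bigl(\frac{m(m+1)}{12}d+\chi(\MO_X)\Bigr).
\end{equation}
Note also that $H^3(X,mL)=0$ for $m\ge0$.

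\subsection{The Albanese variety}

\begin{prop}\label{p-alb}
We have $\dim\Pic^0X=0$ and $h^1(X,\MO_X)\le h^2(X,\MO_X)$. In particular,
$\chi(\MO_X)\ge1$.
\end{prop}

\begin{proof}
The Picard scheme has tangent space $H^1(\MO_X)$ and obstruction space
$H^2(\MO_X)$, so its dimension is at least $h^1(\MO_X)-h^2(\MO_X)$. It is therefore
enough to prove the first assertion.

Suppose that it fails. As $X$ is normal, there is a nonconstant morphism from $X$
to an abelian variety. Let $H$ be the pullback of an ample divisor. Choose an
effective $\Q$-Cartier $\Q$-divisor $\Delta$ such that $(X,\Delta)$ is klt and
$A:=-(K_X+\Delta)$ is ample. Take the real number $s>0$ for which $N:=A-sH$ is nef
but not ample. Since $H$ is trivial on rational curves, there is $\epsilon_0>0$
such that
\begin{equation}\label{e-rat}
N\cdot C'=A\cdot C'\ge\epsilon_0\quad\text{for every rational curve }C'\subset X.
\end{equation}

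\step{1}{$N^n\cdot Y>0$ for every subvariety $Y\subset X$ of dimension
$n\in\{2,3\}$.}

We treat $n=3$ first and then $n=2$. Suppose $N^n\cdot Y=0$, and let $Y^\nu$ be the
normalisation. We claim that for some $c\ge0$ the class $-K_{Y^\nu}-A+cN$ is the
sum of an effective class and a nef class. If $Y=X$, take $c=0$. If $n=2$, then
$N$ is big by the case $n=3$. Write $N\equiv A'+D$, with $A'$ ample and $D$ an
effective $\Q$-Cartier $\Q$-divisor. As $N|_Y$ is not big, $Y\subset\Supp D$.
Choose $c>0$ such that $Y$ has coefficient one in $\Delta+cD$. Adjunction
\cite[Definition 4.2 and Proposition 4.5]{Kol13} gives an effective $\Theta$ with
$K_{Y^\nu}+\Theta\equiv(-A+cN-cA')|_{Y^\nu}$. This proves the claim.

Take a small $\epsilon>0$ with $s/(1+\epsilon)\in\Q$. Then $N+\epsilon A$ is
proportional to an ample Cartier divisor. Let $C\subset Y^\nu$ be a general
complete intersection curve for a large multiple of that divisor. If $\nu<n$ is
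the numerical dimension of $N|_Y$, then
\[
\lambda:=\frac{N\cdot C}{A\cdot C}
=\frac{N\cdot(N+\epsilon A)^{n-1}\cdot Y}{A\cdot(N+\epsilon A)^{n-1}\cdot Y}
=O(\epsilon).
\]
Indeed, the numerator is $O(\epsilon^{n-\nu})$, and the denominator is at least a
positive multiple of $\epsilon^{n-1-\nu}$. By the claim,
$-K_{Y^\nu}\cdot C\ge(1-c\lambda)A\cdot C$. Theorem \ref{t-MM} gives a rational
curve of $N$-degree at most $2n\lambda/(1-c\lambda)$. For small $\epsilon$ this
contradicts (\ref{e-rat}).

\step{2}{There are a non-rational curve $\Gamma\subset X$ and an effective
$\Q$-Cartier $\Q$-divisor $B$ with $\lfloor B\rfloor=0$ such that
$(K_X+B)\cdot\Gamma<0$, and $(X,B)$ is lc but not klt at the generic point of
$\Gamma$.}

By \cite{Bir17}, the augmented base locus $\mathbf B_+(N)$ of the nef $\R$-divisor
$N$ is the union of the positive-dimensional subvarieties on which $N$ is not big.
It is closed, and it is non-empty because $N$ is not ample. By Step 1 it is a union
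of $N$-trivial curves, and such curves are not dense in any subvariety of dimension
at least two. Hence there are finitely many of them. Let $\Gamma$ be one. It is
not rational by (\ref{e-rat}).

Choose an ample $\R$-divisor $A'$ such that $N-A'$ is a $\Q$-Cartier $\Q$-divisor
with stable base locus $\mathbf B_+(N)$. Fix $m>0$ such that $m(N-A')$ is Cartier
and $|m(N-A')|$ has no fixed component. Let $D$ be the sum of $r$ members, no two
of which share a component. The coefficients of $D$ are bounded independently of
$r$. Each member has negative degree on $\Gamma$, and so contains $\Gamma$. Hence
the lc threshold $c$ of $D$ with respect to $(X,\Delta)$ at the generic point of
$\Gamma$ is $O(1/r)$. For $r\gg0$, the divisor $B:=\Delta+cD$ is as required.

\step{3}{A contradiction.}

By \cite[Claim 8.2 and Theorem 9]{Kol21}, a threefold pair has a dlt modification in
every characteristic, without any $\Q$-factoriality assumption. That is, there is a
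projective birational morphism $h:X'\to X$ such that $(X',B')$ is dlt and
$K_{X'}+B'$ is $h$-nef, where $B'$ is the sum of $h_*^{-1}B$ and the reduced
exceptional divisor. The negativity lemma gives $h^*(K_X+B)=K_{X'}+B''$ with
$B''\ge B'$.

Some exceptional prime divisor $T$ maps onto $\Gamma$. Otherwise $h$ would be an
isomorphism over the generic point of $\Gamma$, and $(X,B)$ would be klt there. The
pair $(X',B'')$ is lc over that point, so $T$ has coefficient one in $B''$. Let
$\widetilde T$ be the minimal resolution of the normalisation of $T$. By
adjunction, $K_X+B$ pulls back to $K_{\widetilde T}+\Theta$, where $\Theta\ge0$ and
the components of $\Theta$ dominating $\Gamma$ have coefficients at most one.

As $(K_X+B)\cdot\Gamma<0$, the surface $\widetilde T$ is birationally ruled. As
$\Gamma$ is not rational, the ruling is the Stein factorisation
$\widetilde T\to C$ of $\widetilde T\to\Gamma$, and $g(C)\ge1$. Contract
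$\widetilde T$ to a $\P^1$-bundle $T_0\to C$ with fibre $\ell$. The image
$\Theta_0$ of $\Theta$ satisfies $K_{T_0}+\Theta_0\equiv-b\ell$ with $b>0$. Thus
$\Theta_0^2=8(1-g(C))-4b<0$, and some component $\sigma$ of $\Theta_0$ has
$\sigma^2<0$. This curve dominates $C$, so its coefficient is at most one. We obtain
\[
0>(K_{T_0}+\Theta_0)\cdot\sigma\ge(K_{T_0}+\sigma)\cdot\sigma=2p_a(\sigma)-2\ge0,
\]
which is impossible.
\end{proof}

\subsection{Vanishing for negative multiples}

\begin{thm}\label{t-van}
$H^1(X,-mL)=0$ for every $m\ge0$. Furthermore, $\chi(\MO_X)=1$, $g$ is an integer
with $g\ge2$, and $h^0(X,L)\ge g+2$.
\end{thm}

\begin{proof}
It suffices to prove the vanishing for $m\ge1$. Indeed, duality then gives
$H^2(\MO_X)=H^2(L)=0$, and the rest follows from Proposition \ref{p-alb} and
(\ref{e-RR}).

For a nef and big line bundle on a normal projective variety of dimension at least
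two, $H^1$ of all sufficiently negative powers vanishes \cite[Theorem 10]{Fuj83a}.
So if the theorem fails, there is a largest $m\ge1$ with $H^1(X,-mL)\ne0$.
Frobenius kills this whole group, and duality gives
\begin{equation}\label{e-H2}
H^2(X,nL)=0\qquad\text{for all }n\ge m.
\end{equation}
Let $Y'\to X$ be the cover given by Proposition \ref{p-cover} for $A=mL$. By
(\ref{e-H2}) we have $H^2(Y',mL)=0$. Hence Lemma \ref{l-delta} yields
\begin{equation}\label{e-count}
\sum_{j=1}^p\chi(jm)=\chi(Y',mL)\le h^0(Y',mL)\le pm^3d+3.
\end{equation}

Assume $p\ge3$. Since $\chi(\MO_X)\ge1$, we have $\chi(n)>n^3d/6+3$ for $n\ge1$.
The left hand side of (\ref{e-count}) therefore exceeds $p^2(p+1)^2m^3d/24+3$. This
is impossible, as $p(p+1)^2\ge24$.

Assume $p=2$. For $m=1$, (\ref{e-count}) gives $3d+8\le2d+3$. For $m=2$, it gives
$\frac{35}2d+14\le16d+3$. Hence $m\ge3$. Let $\pi:Y\to X$ be the normalisation of
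$Y'$. Then $-K_Y-(m+1)L$ is effective up to linear equivalence, so $m\le5$ by
Corollary \ref{c-MM}.

The map $H^1(X,-mL)\to H^1(Y,-mL)$ is zero. Otherwise a nonzero class in its image
would give a further normal cover on which $-K-(2m+1)L$ is effective, contrary to
Corollary \ref{c-MM}. Set $Q:=\pi_*\MO_Y/\MO_X$, which is torsion-free because $X$
is normal. We get
\[
h^0(X,Q(-mL))\ge h^1(X,-mL)=h^2(X,(m-1)L)>0.
\]
The multiplication map
\[
H^0(Q(-mL))\times H^0((2m-1)L)\to H^0(Q((m-1)L))
\]
has no zero divisors. As $k$ is algebraically closed, Hopf's lemma and (\ref{e-H2})
give
\[
h^0(Q((m-1)L))\ge h^2(X,(m-1)L)+\chi(2m-1)-1.
\]
It follows that
\begin{align*}
h^0(Y,(m-1)L)&\ge h^0(X,(m-1)L)-h^1(X,(m-1)L)+h^0(Q((m-1)L))\\
&\ge\chi(m-1)+\chi(2m-1)-1.
\end{align*}
For $m=3,4,5$ the last expression is at least $30d+15$, $77d+21$,
$\frac{315}2d+27$. Lemma \ref{l-delta} bounds the left hand side by $16d+3$,
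$54d+3$, $128d+3$, respectively. Each case is a contradiction.
\end{proof}

\section{Generic elephants}\label{s-ele}

\subsection{The case $\dim W=1$}

\begin{prop}\label{p-pencil}
We have $\dim W\ge2$.
\end{prop}

\begin{proof}
There is a projective resolution $X'\to X$ which is crepant outside finitely many
points of $X$. To construct it, blow up an ideal which induces the minimal
resolution at each singular point of codimension two, and then resolve without
changing the regular locus. On $X'$ we have $(K_{X'}+L)\cdot L\cdot D=0$ for every
divisor $D$.

By Theorem \ref{t-van}, $\dim W\ge1$. Suppose $\dim W=1$. Then $L\equiv nG+Z$ on
$X'$, where $Z$ is the fixed part of $|L|$, the divisor $G$ moves in a covering
algebraic family without fixed components, and
\[
n\ge\deg W\ge h^0(X,L)-1\ge g+1.
\]
Since $L$ is big and $nL^2\cdot G\le L^3=2g-2$, we have $L^2\cdot G=1$. For each
prime divisor $D$, the number $L\cdot G\cdot D$ is a non-negative integer. Now
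\[
1=L^2\cdot G=nL\cdot G^2+L\cdot G\cdot Z.
\]
Hence $Z$ has a component $T$ of multiplicity one with $L\cdot G\cdot T=1$.

Let $\widetilde T$ be a resolution of $T$. The conductor of $T$ is effective, and so
\[
K_{\widetilde T}\cdot L\le(K_{X'}+T)\cdot T\cdot L=-(nG+Z-T)\cdot T\cdot L\le-n.
\]
Also $L^2\cdot T\le L^2\cdot Z=2g-2-n$. Adding these, we get
$(K_{\widetilde T}+L)\cdot L\le2g-2-2n\le-4$ on $\widetilde T$. This contradicts
Lemma \ref{l-genus}.
\end{proof}

\subsection{The case $\dim W\ge2$}

\begin{proof}[Proof of Theorem \ref{t-weak}]
We begin with (2). Let $\kappa$ be the function field of $|L|$, and let
$D\subset X_\kappa$ be the generic member. Then $\omega_D\simeq\MO_D$, and $D$ is
connected because $H^1(X,-L)=0$. Take a resolution $X'\to X$ on which the mobile
part $M$ of $|L|$ is base point free. Write $K_{X'}=-L+E$ with $E\ge0$. By
Proposition \ref{p-pencil}, the generic member $\widetilde S$ of $|M|$ is regular
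and geometrically integral. It maps birationally onto a component $S$ of $D$ of
multiplicity one.

Let $\nu:S^\nu\to S$ be the normalisation. Duality and evaluation at $1$ give a map
\begin{equation}\label{e-trace}
\nu_*\omega_{S^\nu}\simeq\mathcal Hom_{\MO_D}(\nu_*\MO_{S^\nu},\MO_D)
\to\MO_D\to\MO_S\subset\nu_*\MO_{S^\nu}.
\end{equation}
It is an isomorphism at the generic point of $S$. Hence it identifies
$\omega_{S^\nu}$ with an ideal $I$ of $\MO_{S^\nu}$ contained in $\MO_S$. Set
$A:=L|_{\widetilde S}$, which is nef and big. We obtain
\[
K_{\widetilde S}\cdot A\le0,\qquad
p_g:=h^0(\widetilde S,K_{\widetilde S})\le h^0(I)\le1,\qquad
A^2=L^2\cdot M\le2g-2.
\]
Both $A$ and $K_{\widetilde S}+A\sim(M+E)|_{\widetilde S}$ have at least
$h^0(X,L)-1\ge g+1$ independent sections. By Riemann--Roch and
Theorem \ref{t-K3}(1),
\begin{align*}
g+1\le h^0(K_{\widetilde S}+A)
&=\chi(\MO_{\widetilde S})+\tfrac12A\cdot(K_{\widetilde S}+A)+h^1(\widetilde S,-A)\\
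&\le1+p_g+(g-1).
\end{align*}
Thus $p_g=1$, and so $1\in I$. It follows that $S$ is normal and $K_S\sim0$.

Moreover, (\ref{e-trace}) provides a section of $\MO_D$ which restricts to $1$ on
$S$ and is annihilated by the ideal of $S$. Hence $D=S$ near $S$, and $D=S$ by
connectedness. Let $T\to S$ be the minimal resolution. Then $-K_T$ is linearly
equivalent to an effective exceptional divisor, while $h^0(T,K_T)=p_g=1$. So this
divisor is zero and $S$ is canonical. Finally, $H^1(X,\MO_X)$ and its dual
$H^2(X,-L)$ vanish, whence $H^1(S,\MO_S)=0$. This proves (2).

Next we prove (1). For $m\ge1$, Theorem \ref{t-K3}(2) gives
$H^1(S,mL)\subset H^1(T,mL)=0$. Hence $H^1(X_\kappa,(m-1)L)\to H^1(X_\kappa,mL)$ is
surjective. Together with Theorem \ref{t-van}, this shows $H^1(X,mL)=0$ for all
$m\in\Z$. Duality and (\ref{e-RR}) give the rest of (1).

It remains to prove (3). Let $m\ge2$. The base locus of $|mL|$ on $X_\kappa$ lies in
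$S$, and $H^0(X_\kappa,mL)\to H^0(T,mL)$ is surjective by (1). If there were a base
point, Theorem \ref{t-K3}(3) would give a curve $\Gamma$ with
$mL\cdot\Gamma=m^2(g-1)-1$. This is impossible modulo $m$.

Let $\mu:X\to X_0:=\Proj R$ be the resulting birational morphism. Both $2L$ and $3L$
descend to $X_0$, so $L=\mu^*L_0$ for an ample Cartier divisor $L_0\sim-K_{X_0}$.
Hence $\mu$ is crepant and $X_0$ is canonical. The vanishing of $H^i(X,mL)$ for
$m\gg0$ gives $R^i\mu_*\MO_X=0$ for $i>0$. Therefore $H^i(X_0,-mL_0)=0$ for $i\le2$
and $m>0$, and $X_0$ is Cohen--Macaulay (see the proof of
\cite[Theorem III.7.6]{Har77}).
\end{proof}

We record that $\dim R_1=g+2$, $\dim R_2=5g$, and the Hilbert series of $R$ is
\begin{equation}\label{e-hilb}
H_R(s)=\frac{1+(g-2)s+(g-2)s^2+s^3}{(1-s)^4}.
\end{equation}

\begin{ex}\label{ex-two}
Let $p=2$ and $\Phi:=x_1^5+x_2^5+x_3^5$. Consider
\[
X:=\{y^2=x_0\Phi\}\subset\P(1,1,1,1,3).
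\]
Its singular locus consists of the curve $x_0=\Phi=0$, along which $X$ has
$A_1$-singularities, and the point $x_1=x_2=x_3=0$. At this point, the weighted
blowup with weights $(1,1,1,2)$ on $(x_1,x_2,x_3,y)$ is crepant. Its charts are
$y'^2=s\Phi(1,v,v')$, which have only curves of $A_1$-singularities. Hence $X$ is a
Gorenstein canonical Fano threefold.

On $x_0=1$, a general member of $|-K_X|$ is $y^2=x_1^5+x_2^5+\ell^5$, where
$\ell(x_1,x_2)$ is a general affine linear function. The two partial derivatives of
the right hand side are fourth powers of affine linear functions, which have a
common zero. Move this zero to the origin. The right hand side becomes a quintic
form plus a square, and the square can be absorbed into $y^2$. The singularity
$y^2=(\text{quintic form})$ is not canonical.
\end{ex}

\section{Double covers}\label{s-double}

From here to the end of Section \ref{s-free}, $X$ is a Gorenstein canonical Fano
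threefold.

\subsection{Finite extensions of graded rings}

\begin{lem}\label{l-hilb}
Let $B\subset R$ be a normal graded subring over which $R$ is finite. If
$H_R(s)=(1+s^n)H_B(s)$, then $R\simeq B[y]/(y^2+ay+b)$ with $\deg y=n$.
\end{lem}

\begin{proof}
Pick $y\in R_n\setminus B_n$. As $B$ is normal, $y$ is not in its fraction field.
The submodule $B\oplus By$ has the same Hilbert series as $R$, and so equals $R$.
\end{proof}

\begin{lem}\label{l-graded}
Let $P$ be a polynomial ring over $k$ graded by a lattice $\Lambda$, such that the
variables are homogeneous and their degrees generate $\Lambda$. Write $K[\Lambda]$
for the localisation of $P$ at all nonzero homogeneous elements, where $K$ is the
part of degree zero. For a finite field extension $K'/K$, let $P'$ be the integral
closure of $P$ in $K'[\Lambda]$.
\begin{enumerate}
\item $P\to P'$ splits as a map of graded $P$-modules.
\item If $[K':K]=2$, then $P'\simeq P[y]/(y^2+ay+b)$ with $y$ homogeneous.
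\end{enumerate}
\end{lem}

\begin{proof}
The ring $P'$ is a normal graded domain, finite over $P$. A regular ring containing
a field is a direct summand of every finite extension \cite{Hoc73}. The degree zero
component of a retraction gives (1).

For (2), note that $P'$ is locally free over an open set $U\subset\Spec P$ whose
complement has codimension at least three. On $U$, the quotient $P'/P$ is
invertible, hence trivial. As $H^1(U,\MO_U)=0$, we get
$P'|_U\simeq\MO_U\cdot1\oplus\MO_U$. Taking sections over $U$ shows that $P'/P$ is
free of rank one. Being graded, it has a homogeneous generator.
\end{proof}

\subsection{Double covers of weighted scrolls}

\begin{prop}\label{p-scroll}
Fix a type $H(d_1,d_2,d_3)$ with $d_1+d_2+d_3\ge3$, or a type $U(d_1,d_2)$ with
$d_1+d_2\ge3$. Let $P$ be as in Definition \ref{d-types} and set
$B:=\bigoplus_mP_{mM}$. Assume that $B$ is a graded subring of $R$, that $R$ is
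finite over $B$, and that $X\to\Proj B$ has degree two. Then $X$ is of the given
type, and {\rm (\ref{e-H})} or {\rm (\ref{e-U})} holds, respectively.
\end{prop}

\begin{proof}
Let $\F\to\P^1$ be the $\P(1,1,w)$-bundle with Cox ring $P$. Its class group is
$\Z M\oplus\Z F$, and $-K_\F=M+\delta$. The morphism $\F\to\Proj B$ is birational. It
contracts a divisor only for the types $H(d_1,0,0)$, where that divisor is
$\{x_1=0\}$.

Apply Lemma \ref{l-graded}(2) with $K'=K(X)$, and write $P'=P[y]/(f)$ with
$f=y^2+ay+b$. A homogeneous element of degree $mM$ is integral over $P$ if and only
if it is integral over $B$. Since $R$ is normal, $R=\bigoplus_mP'_{mM}$. Let
$\pi:V\to\F$ be the normalisation of $\F$ in $K(X)$. It is defined by $f=0$, and
there is a birational morphism $\mu:V\to X$ with $\mu^*L\sim\pi^*M$.

\step{1}{$\deg y=\delta$, and $\mu$ is crepant.}

Over the smooth locus of $\F$, adjunction gives $K_V\sim\pi^*(K_\F+\deg y)$. As $X$
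is canonical, $K_V=\mu^*K_X+G$ with $G$ effective and exceptional. Thus
$G\sim\pi^*(\deg y-\delta)$. Pushing forward to $\F$, we find
$\deg y=\delta+c\deg x_1$ for an integer $c\ge0$. Moreover $c=0$ unless the type is
$H(d_1,0,0)$.

In that case $e>0$. A monomial of degree $n\deg y$ with $x_1$-exponent $i$ has degree
$(i-nc)d_1-ne$ in $t_0,t_1$, so $i\ge nc$. Hence $x_1^c\mid a$ and
$x_1^{2c}\mid b$. Then $y/x_1^c$ is integral over $P$, which forces $c=0$. In all
cases $\pi_*G\sim0$, and so $G=0$.

\step{2}{$f$ is admissible.}

By Step 1, $V$ is normal and canonical. Suppose that $w=2$ and $x_3^3$ does not
appear in $b$. Then $V$ contains the curve $x_1=x_2=y=0$. Every element of $R$ of odd
degree vanishes on the image of this curve in $X$. This contradicts the base point
freeness of $|3L|$.

\step{3}{The inequalities hold.}

Consider type $H$. A monomial $x_1^ix_2^jx_3^l$ can appear in $a$ (resp.\ $b$) only
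if $id_1+jd_2+ld_3\ge e$ (resp.\ $\ge2e$). The inequalities (\ref{e-H}) say that
\[
3d_1+d_3\ge2e\qquad\text{and}\qquad d_1+3d_2\ge2e.
\]
If the second fails, then also $2d_2<e$. Hence $x_1\mid a$ and $x_1^2\mid b$, which
contradicts normality. If the first fails, then also $d_1+d_3<e$, and $f$ does not
involve $x_3$.

Consider type $U$. The coefficient of $x_1^ix_2^jx_3^l$ in $a$ or $b$ is a form of
degree $i(2-d_2)+j(2-d_1)$ in $t_0,t_1$. If (\ref{e-U}) fails, then $d_1>2$, and this
degree is negative whenever $j\ge1$ and $i\le5$. So $f$ does not involve $x_2$.

In either remaining case, set $t_0$ and the missing variable equal to $1$. Let $z$ be
the other one of $x_2,x_3$. Then $f$ is homogeneous of degree $2w+2$ in $(x_1,z,y)$
for the weights $(1,w,w+1)$. Substitute $z=x_1^wz'$ and $y=x_1^{w+1}y'$, and divide
$f$ by $x_1^{2w+2}$. We obtain a hypersurface $V'$ with a birational morphism to $V$.
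The Jacobian of the substitution is $x_1^{2w+1}$. Hence a generator of $\omega_V$
pulls back to $x_1^{-1}$ times a generator of $\omega_{V'}$. A divisor over
$\{x_1=0\}$ on the normalisation of $V'$ then has discrepancy at most $-1$. This
contradicts Step 2.
\end{proof}

\section{The case when $|-K_X|$ has base points}\label{s-base}

Assume that the base scheme $Z:=\Bs|L|$ is non-empty. Let $S\subset X_\kappa$ be the
generic member of $|L|$, and let $T\to S$ be its minimal resolution. By Theorem
\ref{t-weak}(1), $Z_\kappa$ is the base scheme of the complete linear system of
$L|_S$. So Theorem \ref{t-K3}(3) applies to $L|_T$ with $n=g$. Let $\Gamma\subset T$
be the base curve. The image of $T$ is the generic hyperplane section of $W$. Hence
$W$ is a surface of degree $g$.

\begin{prop}\label{p-g2}
If $g=2$, then Theorem \ref{t-main}{\rm (5)} holds.
\end{prop}

\begin{proof}
The surface $W\subset\P^3$ is an irreducible quadric $\{q=0\}$. Since
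$L\cdot\Gamma=0$ and $L$ is ample, $Z$ is finite. By Theorem \ref{t-weak}(3), some
$u\in R_2$ vanishes at no point of $Z$. Then $R$ is finite over the normal domain
$B:=k[x_0,\dots,x_3,u]/(q)$. The map $B\to R$ is injective, as both rings have
dimension four. We have $H_B(s)=(1-s)^{-4}$. Now apply (\ref{e-hilb}) and Lemma
\ref{l-hilb} with $n=3$.
\end{proof}

\begin{prop}\label{p-unigonal}
If $g\ge3$, then $Z\simeq\P^1$ and Theorem \ref{t-main}{\rm (6)} holds.
\end{prop}

\begin{proof}
By Theorem \ref{t-K3}(3), $T\to S$ is an isomorphism near $\Gamma$. Thus
$Z_\kappa\simeq\Gamma$, and $Z\simeq\P^1$ with $L\cdot Z=g-2$. The Cartier divisor
$S$ is regular along $Z_\kappa$, so $X$ is smooth along $Z$. Let $X'\to X$ be the
blowup along $Z$, with exceptional divisor $E$. Then $M:=L-E=-K_{X'}$ is base point
free and defines a morphism $\psi:X'\to W$.

\step{1}{$W=S(d_1,d_2)$ with $d_1+d_2=g$, and $\psi|_E$ is the tautological
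morphism.}

We have $\deg N_{Z/X}=g-4$. Hence the globally generated bundle
$N_{Z/X}^\vee\otimes L$ is $\MO(d_1)\oplus\MO(d_2)$, with $d_1\ge d_2\ge0$ and
$d_1+d_2=g$. The surface $E$ is its projectivisation, and $M|_E$ is the tautological
class. Since $(M|_E)^2=g>0$, we have $\psi(E)=W$. So $R_1\to H^0(E,M)$ is injective.
Both spaces have dimension $g+2$, and Step 1 follows.

\medskip
Let $k[t_0,t_1,x_1,x_2]$ be the Cox ring of $E$, graded as in Definition
\ref{d-types}, where $F$ is the class of a fibre of $E\to Z$. Set
$N:=-E|_E=M-(g-2)F$. Let $W^\circ$ be the smooth locus of $W$, which is $W$ minus at
most one point. We identify $W^\circ$ with an open subset of $E$, and set
$X^\circ:=\psi^{-1}(W^\circ)$.

\step{2}{$\psi:X^\circ\to W^\circ$ is flat, its fibres are integral curves of
arithmetic genus one, and it is smooth along the section $E\cap X^\circ$.}

Let $C$ be a closed fibre. Since $X'\subset X\times\P^{g+1}$, the fibre $C$ embeds in
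$X$. So $E|_C\sim L|_C$ is ample. On the other hand, $E\cap C$ is one reduced point.
Every component of $C$ has positive dimension and therefore passes through this
point. It follows that $C$ is one-dimensional, smooth at this point, and irreducible.
As $X^\circ$ is Cohen--Macaulay, $\psi$ is flat and $C$ is Cohen--Macaulay. Hence $C$
is reduced. Finally, $\omega_C\simeq\MO_C(-M)\simeq\MO_C$.

\step{3}{There is $u\in H^0(X^\circ,2E+2\psi^*N)$ with $u|_E=1$.}

By Step 2 and \cite[\S1]{Del75}, over the members $W_i$ of an open cover of
$W^\circ$, the fibration has Weierstrass equations
\[
v_i^2+a_1u_iv_i+a_3v_i=u_i^3+a_2u_i^2+a_4u_i+a_6.
\]
Here $u_i$ and $v_i$ are sections of $2(E+\psi^*N)$ and $3(E+\psi^*N)$ that restrict
to $1$ on $E$, and $a_n$ is a section of $nN$ on $W_i$. The differences $u_i-u_j$
define a class $r\in H^1(W^\circ,2N)$. We must show that $r=0$.

Let $\mathcal A\to W^\circ$ be the torsor under $\MO(2N)$ with local coordinates
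$u_i$. With the usual notation $b_2,b_4,b_6,b_8$, the two polynomials
\[
4u_i^3+b_2u_i^2+2b_4u_i+b_6\qquad\text{and}\qquad
3u_i^4+b_2u_i^3+3b_4u_i^2+3b_6u_i+b_8
\]
do not depend on $i$. This is a formal consequence of the transformation rules for
the $b_n$ \cite[\S1]{Del75}, and so it holds even if all the fibres are singular. In
every characteristic, one of the two polynomials has invertible leading coefficient.
Its zero scheme in $\mathcal A$ is finite and surjective over $W^\circ$.

Let $W'$ be the normalisation of a dominant component of this scheme. The torsor has
a section over $W'$, so $r$ maps to zero in $H^1(W',2N)$. By Lemma
\ref{l-graded}(1), applied to the Cox ring of $E$, the sheaf $\MO_{W^\circ}$ is a
direct summand of the pushforward of $\MO_{W'}$. Hence $r=0$.

\step{4}{$hu\in R_2$ for every form $h(t_0,t_1)$ of degree $2(g-2)$.}

Note that $hu$ is a section of $2E+2M=2L$ on $X^\circ$. Since the fibres have genus
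one, $\psi_*\MO_{X^\circ}(E)=\MO_{W^\circ}$. So the sections of $2L$ on $X^\circ$
that vanish on $E$ form the space
\[
H^0(W^\circ,2M)=H^0(W,\MO_W(2))\subset R_2,
\]
which has dimension $3g+3$. The image of $R_2\to H^0(E,2L)=H^0(E,2(g-2)F)$ therefore
has dimension $5g-(3g+3)=2g-3$. Thus this map is surjective. Choose $\xi\in R_2$ with
$\xi|_E=h$. Then $\xi-hu$ vanishes on $E$, and so lies in $R_2$. Step 4 follows.

\medskip
Set $x_3:=u$, of degree $2N=2M-2(g-2)F$. The ring $B$ for the type $U(d_1,d_2)$ is
generated by $R_1$ and the elements $hu$. The function $u$ has degree two on the
generic fibre of $\psi$. Hence $B\subset R$, and $K(X)$ has degree two over the
function field of $\Proj B$. The elements $hu$ have no common zero on $Z$, so $R$ is
finite over $B$. We conclude by Proposition \ref{p-scroll}.
\end{proof}

\section{The case when $|-K_X|$ is base point free}\label{s-free}

Assume that $|L|$ is base point free, and let $\varphi:X\to W\subset\P^{g+1}$ be the
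induced finite morphism. We have $\deg\varphi\cdot\deg W=2g-2$ and $\deg W\ge g-1$.
So either $\varphi$ is birational, or $\deg\varphi=2$ and $W$ has minimal degree.

\subsection{Birational case}

\begin{prop}\label{p-birat}
If $\varphi$ is birational, then $R$ is generated by $R_1$, and $|L|$ is very ample.
\end{prop}

\begin{proof}
We follow \cite[Theorem 6.2]{Tan23}. Two general elements $\xi_1,\xi_2\in R_1$ cut out
an integral Gorenstein curve $C$ on which $\varphi$ is birational
\cite[Lemma 2.12]{Tan23}. We have $\omega_C\simeq L|_C$, and Theorem \ref{t-weak}(1)
gives $R/(\xi_1,\xi_2)=R(C,\omega_C)$. The canonical ring of an integral Gorenstein
curve with birational canonical map is generated in degree one
\cite[Theorem (A1)]{Fuj83b}. Hence so is $R$.
\end{proof}

\subsection{Hyperelliptic case}

\begin{prop}\label{p-hyper}
If $\deg\varphi=2$, then one of {\rm (1)--(4)} in Theorem \ref{t-main} holds.
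\end{prop}

\begin{proof}
By the classification of varieties of minimal degree \cite[Theorem 1]{EH87}, $W$ is
$\P^3$, a quadric, the cone over the Veronese surface, or a scroll $S(d_1,d_2,d_3)$ of
degree at least three. Its homogeneous coordinate ring $B\subset R$ is normal, and $R$
is finite over $B$.

In the first two cases, (\ref{e-hilb}) shows that Lemma \ref{l-hilb} applies with
$n=3$ and $n=2$, respectively. This gives (1) and (2). For a scroll, Proposition
\ref{p-scroll} gives (4).

Let $W$ be the cone over the Veronese surface, so that $g=5$. Then
$B=\bigoplus_mP_{2m}$, where $P$ is the polynomial ring with weights $(1,1,1,2)$. As in
the proof of Proposition \ref{p-scroll}, Lemma \ref{l-graded}(2) gives
$R=\bigoplus_m(P\oplus Py)_{2m}$. From $\dim R_2=25$ and $\dim P_4=22$ we get
$\dim P_{4-\deg y}=3$. Hence $\deg y=3$, and (3) holds.
\end{proof}

\section{Existence and proofs of the main results}\label{s-exist}

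\subsection{Trinomial examples}

\begin{prop}\label{p-exist}
For a type $H(d_1,d_2,d_3)$ satisfying {\rm (\ref{e-H})}, let $\alpha$ and $\beta$ be
forms in $t_0,t_1$ of degrees $d_1-2d_2-d_3+4$ and $d_2-d_1-2d_3+4$ such that
$\alpha\beta$ is nonzero and squarefree. For a type $U(d_1,d_2)$ satisfying
{\rm (\ref{e-U})}, let $\gamma$ be a nonzero squarefree form of degree $12-d_1-5d_2$.
Then the equations
\[
f=y^2-\alpha x_1^3x_3-\beta x_1x_2^3\qquad\text{and}\qquad
f=y^2-x_3^3-\gamma x_1^5x_2
\]
are admissible for the respective types.
\end{prop}

\begin{proof}
Write $f=m_0-m_1-m_2$, with the terms in the displayed order. Consider a chart obtained
by setting one $t_i$, and one $x_j$ of weight one, equal to $1$. Denote its coordinates
by $t,z_1,z_2,z_3$, where $t$ is the coordinate on $\P^1$. These charts cover $V$,
except for the curve $x_1=x_2=0$ in type $U$. Along that curve $y^2=x_3^3\ne0$, so $V$
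is smooth there.

\step{1}{Each $m_i$ is a $\Z$-linear combination of $f$ and the
$z_j\partial f/\partial z_j$.}

By Euler's formula, we may use all of $x_1,x_2,x_3,y$ before dehomogenising. In type $H$
we have $x_3\partial_{x_3}f=-m_1$ and $x_1\partial_{x_1}f=-3m_1-m_2$, which suffices. In
type $U$ the span contains $m_2$, $m_0-m_1$, $2m_0$, and $3m_1$. It therefore contains
$m_0$ and $m_1$.

\step{2}{$V$ is normal.}

By Step 1, the singular locus lies in $\{m_0=m_1=m_2=0\}$. This set has dimension at
most one, apart from the surface $x_1=y=0$ in type $H$. On that surface
$\partial_{x_1}f=-\beta x_2^3$ is generically nonzero. So the connected hypersurface $V$
is normal.

\step{3}{$V$ is canonical.}

Let $\omega$ be the residue generator of $\omega_V$ on a chart, and set $z:=z_1z_2z_3$.
For $\{j,j',j''\}=\{1,2,3\}$ we have
\[
z_j\frac{\partial f}{\partial z_j}\,\omega
=\pm z\,dt\wedge\frac{dz_{j'}}{z_{j'}}\wedge\frac{dz_{j''}}{z_{j''}}.
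\]
Let $v$ be a divisorial valuation centred on the chart. Its discrepancy is the integer
$v(\omega)$. If $v(z)=0$, then the centre meets the smooth locus, and $v(\omega)\ge0$.
So assume $v(z)>0$.

Choose $c\in k$ such that $v(t-c)$ is maximal, and write $dt=(t-c)\,d\log(t-c)$. A wedge
product of logarithmic differentials has at most a simple pole along any divisor. Hence
Step 1 gives
\[
v(\omega)+1\ge v(z)+v(t-c)-v(m_i)\ge v(z)-v(\overline m_i)\qquad(i=0,1,2).
\]
Here $\overline m_i$ is the monomial obtained by deleting the coefficient $\alpha$,
$\beta$, or $\gamma$ from $m_i$. The second inequality holds because these coefficients
are squarefree.

Average the three inequalities, with weights $\frac1{19}(9,4,6)$ in type $H$ and
$\frac1{31}(15,10,6)$ in type $U$. The averaged exponents of $(x_1,x_2,x_3,y)$ are
\[
\tfrac1{19}(18,18,4,18)\qquad\text{and}\qquad\tfrac1{31}(30,6,30,30),
\]
respectively. All the entries are less than one. Thus $v(\omega)+1>0$, that is,
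$v(\omega)\ge0$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Propositions \ref{p-g2}, \ref{p-unigonal}, \ref{p-birat}, and \ref{p-hyper}, one of
(1)--(6) holds, with the stated behaviour of $|-K_X|$. The embedded variety $W$
determines the case, including the integers $d_i$.

The triples in (4) are the following.
\begin{itemize}
\item $d_3=0$, $0\le d_2\le8$, and $\max\{d_2,\,2d_2-4,\,3-d_2\}\le d_1\le d_2+4$
($31$ triples).
\item $d_3=1$, $1\le d_2\le5$, and $\max\{d_2,\,2d_2-3\}\le d_1\le d_2+2$
($12$ triples).
\item $(2,2,2)$.
\end{itemize}
The pairs in (6) are $(d_1,0)$ with $3\le d_1\le12$, $(d_1,1)$ with $2\le d_1\le7$, and
$(2,2)$.

Now let $f$ be an admissible equation of any type. Then $V$ avoids the singular locus of
the ambient bundle, so $V$ is Gorenstein. By adjunction $-K_V=M$, which is nef and big.
By Theorem \ref{t-weak}(3), the anti-canonical model $X$ of $V$ is a Gorenstein canonical
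Fano threefold. Its anti-canonical ring is $\bigoplus_m(P[y]/(f))_{mM}$, and in
particular $H^0(X,-K_X)=P_M$. In type $H$, the anti-canonical map is therefore a double
cover of $S(d_1,d_2,d_3)$. In type $U$, its image is the surface $S(d_1,d_2)$. In both
cases $|-K_X|$ is not very ample.

Proposition \ref{p-exist} thus realises all the cases in (4) and (6). Applied to
$H(1,0,0)$, $H(1,1,0)$, and $U(1,1)$, it realises (1), (2), and (5), respectively. For
(3), take
\[
\{y^2=u^3+x_1^5x_2\}\subset\P(1,1,1,2,3)=\Proj k[x_0,x_1,x_2,u,y].
\]
It is smooth where $x_1\ne0$ and at the point $x_0=x_1=x_2=0$. Its charts $x_0=1$ and
$x_2=1$ are charts of the example of type $U(11,0)$ with $\gamma=t_1$. So it is
Gorenstein and canonical, and $|-K_X|=|\MO(2)|$ defines a double cover of
$\P(1,1,1,2)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
In (4) and (6), there is a crepant projective birational morphism $V\to X$ with
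$\rho(V)\ge2$. It is small because $X$ is terminal, and hence it is an isomorphism because
$X$ is $\Q$-factorial. This contradicts $\rho(X)=1$.

Suppose that we are in (5), or in (2) with $W$ singular. In suitable coordinates, $q$ is
$x_0x_1-x_2^2$ or $x_0x_1-x_2x_3$. In the first case $X$ is singular along the curve
$x_0=x_1=x_2=0$, so it is not terminal. In the second case the surfaces $x_0=x_2=0$ and
$x_1=x_3=0$ on $X$ meet in a non-empty finite set, so $X$ is not $\Q$-factorial. Only the
stated cases remain.
\end{proof}

\end{document}
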